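\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IH}{{\mathbb H}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\SL}{\mathsf{SL}_2(\IZ)}
\newcommand{\Smed}{{\mathcal S}^{\rm med}_{\pi/2}}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\title{\textbf{Modular resurgence from a single Mellin integral}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

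\begin{abstract}
Fantini and Rella proved that the $q$-series attached to the $L$-functions of a Maass cusp form with spectral parameter $1/2$ is a holomorphic quantum modular form, and that it equals the median resummation of its asymptotic expansion. We give a short, self-contained proof. The $q$-series and its two lateral Borel--Laplace sums are given by the same Mellin integral, with one factor equal to $\cos\pi s$ for the former and to $\re^{\mp\ri\pi s}$ for the latter. Both statements then follow from Euler's formula. The proof uses neither Maass forms nor period functions, needs no parity assumption, and works for any conductor.
\end{abstract}

\section{Introduction}\label{sec:intro}

The asymptotic expansion of a $q$-series at $q=1$ usually diverges. In~\cite{FR}, Fantini and Rella singled out the expansions whose Borel singularities form one evenly spaced tower, with Stokes constants given by the coefficients of $L$-functions, and called them \emph{modular resurgent series}. They conjectured that suitable $q$-series with such an expansion are holomorphic quantum modular forms, a variant of the notion introduced by Zagier in~\cite{Zagier}, and are recovered by median resummation. Their main theorem~\cite[Proposition~4.1, Theorems~4.2 and~4.3]{FR} confirms this for $L$-functions with the functional equation of a Maass cusp form of spectral parameter $1/2$. In this paper, we prove that theorem directly from the functional equation.

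Fix $\kappa>0$ and let $A_m$ be complex numbers indexed by $m\in\kappa\IZ_{\ne0}$. The case treated in~\cite{FR} is $\kappa=1$. For $\epsilon=0,1$, put
\begin{equation}
L_\epsilon(s)=\sum_{m>0}\frac{A_m+(-1)^\epsilon A_{-m}}{m^s}\,,\qquad
\Lambda_\epsilon(s)=\frac{1}{4\pi^{s+\epsilon}}\,\Gamma\Big(\frac{s+\epsilon}{2}\Big)^2L_\epsilon(s)\,.
\end{equation}
We call the sequence \emph{admissible} if both series converge absolutely in some right half-plane and both $\Lambda_\epsilon$ extend to entire functions of finite order with
\begin{equation}\label{eq:FE}
\Lambda_\epsilon(1-s)=(-1)^\epsilon\Lambda_\epsilon(s)\,.
\end{equation}
Its generating function is defined on the upper and lower half-planes $\IH$ and $\IH_-$ by
\begin{equation}
f(y)=\sum_{m>0}A_m\re^{2\pi\ri my}\quad(y\in\IH)\,,\qquad
f(y)=-\sum_{m<0}A_m\re^{2\pi\ri my}\quad(y\in\IH_-)\,.
\end{equation}

\begin{theorem*}[Cor.~\ref{cor:MRS}, Thms.~\ref{thm:QM} and~\ref{thm:median}]
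Let $\{A_m\}$ be admissible.
\begin{enumerate}
\item As $y\to0$, the function $f$ has the same asymptotic expansion $\tf$ in $\IH$ and in $\IH_-$. The series $y\tf$ is modular resurgent, with simple poles at $2\pi\ri m$ and Stokes constants $2A_m$.
\item If $\kappa=1$, the restrictions of $f$ to $\IH$ and to $\IH_-$ are holomorphic quantum modular forms of weight $1$ for $\SL$.
\item The median resummation recovers $f$, that is, $\Smed[\tf](y)=f(y)$ for all $y\in\IH$.
\end{enumerate}
\end{theorem*}

Parts 2 and 3 come from one identity for the two lateral Borel--Laplace sums,
\begin{equation}\label{eq:key}
s_\pm[y\tf](y)=y\,f(y)\pm f(-1/y)\,,\qquad y\in\IH\,.
\end{equation}
Averaging over the sign gives the median resummation. Each sign on its own says that a modular cocycle of $f$ is a Borel--Laplace sum, and such a sum is automatically holomorphic on a cut plane.

The proof in~\cite{FR} takes two inputs from Lewis and Zagier~\cite{LZ}. One is the continuation of the period function in Chapter~I. The other is its expansion in incomplete gamma functions in Chapter~II, which is then matched with the Borel--Laplace sums when $A_m=A_{-m}$. We need neither input. Our only tools are the classical properties of the gamma function, the Phragm\'en--Lindel\"of principle, and the Mellin integrals of $\re^{-z}$ and of the geometric series. Even and odd sequences are treated together, and $\sum|A_m/m|$ is allowed to diverge.

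We keep $\kappa$ free because, for $\kappa=1$, the only admissible sequence is zero. This is the classical fact that $1/4$ is not a cuspidal eigenvalue for $\SL$, and we recall a proof in Section~\ref{sec:maass}. Our argument makes no use of it, and applies unchanged to the non-zero examples that exist for other values of $\kappa$.

Several ingredients are due to others. Continuing a period function by moving a Mellin integral and applying a functional equation is the method of Lewis and Zagier~\cite[Chapter~I]{LZ}, also used by Bettin and Conrey~\cite{BC} for divisor sums. Dorigoni and Kleinschmidt~\cite{DK} and Broadhurst and Dorigoni~\cite{BD} obtained transseries and modular transformations of Lambert series by Mellin and Borel methods. Lateral Borel sums were related to quantum modularity for partial theta series by Han, Li, Sauzin, and Sun~\cite{HLSS}. McSpirit and Rolen~\cite{MR} brought the examples of~\cite{Zagier} into the resurgent framework and proved median resummation formulas, also with the help of degree-two functional equations. A vector-valued theory was developed by Cheng, Coman, Fantini, and Rella~\cite{CCFR}. We claim no priority for the statements at higher conductor. Our contribution is the short route to Eq.~\eqref{eq:key}, in which the continuation of the period function is a consequence of Borel summation and no longer an input.

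\medskip
The paper has four further sections. Section~\ref{sec:background} fixes the definitions and reduces quantum modularity to two matrices. Section~\ref{sec:proof} proves the theorem. Section~\ref{sec:examples}, on which the proof does not depend, discusses examples and a separate statement of~\cite{FR} about holomorphic cusp forms. We conclude in Section~\ref{sec:conclusions}.

\section{Basics of Borel summation and quantum modularity}\label{sec:background}

In this section, we set out the conventions of~\cite{FR} that we need. For general background on resurgence, see~\cite{MS}.

\subsection{Borel--Laplace sums}

The Borel transform of $\phi=\sum_{n\ge1}a_ny^n$ and its Borel--Laplace sum at angle $\theta$ are
\begin{equation}
\CB[\phi](\zeta)=\sum_{n\ge1}\frac{a_n}{\Gamma(n)}\,\zeta^{n-1}\,,\qquad
s_\theta[\phi](y)=\int_0^{\re^{\ri\theta}\infty}\re^{-\zeta/y}\,\CB[\phi](\zeta)\,d\zeta\,.
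\end{equation}
The series $\phi$ is Gevrey-1 when $\CB[\phi]$ converges near $0$. If the continuation of $\CB[\phi]$ grows polynomially along the ray, then $s_\theta[\phi]$ is holomorphic for $|\arg y-\theta|<\pi/2$. A polynomial is its own Borel--Laplace sum, and a series with a constant term is summed by the rule $s_\theta[\phi]=y^{-1}s_\theta[y\phi]$. A simple pole of $\CB[\phi]$ with residue $-C/(2\pi\ri)$ has \emph{Stokes constant} $C$.

All our poles lie on the imaginary axis. We write $s_+$ for the sums with $\theta\in(\pi/2,3\pi/2)$ and $s_-$ for those with $\theta\in(-\pi/2,\pi/2)$. The \emph{median resummation} is
\begin{equation}
\Smed[\phi]=\tfrac12\big(s_+[\phi]+s_-[\phi]\big)\,.
\end{equation}
A Gevrey-1 series is \emph{modular resurgent}~\cite[Definition~3.2]{FR} if its Borel singularities lie at the non-zero integer multiples of one complex number, each carries only a Stokes constant, and the Stokes constants on each half of this tower are the coefficients of an $L$-function.\footnote{As in~\cite[Proposition~4.1]{FR}, where no multiplicativity is assumed, $L$-function here means a Dirichlet series with meromorphic continuation. Our Stokes constants are $2A_m$, so they inherit any Euler product that the $A_m$ have.}

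\subsection{Quantum modular forms}

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, put $j(\gamma,y)=cy+d$ and
\begin{equation}
(F|\gamma)(y)=j(\gamma,y)^{-1}F(\gamma y)\,,\quad
h_\gamma[F]=F|\gamma-F\,,\quad
\IC_\gamma=\{y\in\IC: j(\gamma,y)\notin\IR_{\le0}\}\,.
\end{equation}
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\IC_S=\IC\setminus\IR_{\le0}$ and $\IC_{-S}=\IC\setminus\IR_{\ge0}$.

\begin{definition}
A holomorphic function $F$ on $\IH$ or $\IH_-$ is a \emph{holomorphic quantum modular form} of weight $1$ for $\SL$ if, for every $\gamma\in\SL$, the cocycle $h_\gamma[F]$ continues holomorphically to $\IC_\gamma$.
\end{definition}

For $\gamma=-T^k$, the set $\IC_\gamma$ is empty and there is no condition. The usual Euclidean algorithm reduces the remaining conditions to two.

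\begin{lemma}\label{lem:euclid}
Let $F\colon\IH\to\IC$ be holomorphic and $1$-periodic. If $h_{\pm S}[F]$ continues to $\IC_{\pm S}$ for both signs, then $F$ is a holomorphic quantum modular form of weight $1$ for $\SL$.
\end{lemma}

\begin{proof}
We argue by induction on $|c|$, starting from $h_{T^k}=0$. If $c\ne0$, choose $n\in\IZ$ with $0\le cn-d<|c|$ and write $\gamma=\alpha\beta$ with $\beta={\rm sgn}(c)\,ST^n$. By periodicity, $h_\beta(y)=h_{{\rm sgn}(c)S}(y+n)$, which continues to $\IC_\beta$. The bottom row of $\alpha$ is $({\rm sgn}(c)(cn-d),\,|c|)$, so $\alpha\ne-T^k$ and $h_\alpha$ continues to $\IC_\alpha$ by induction.

Since $h_\gamma=h_\alpha|\beta+h_\beta$, it suffices to check that $y\in\IC_\gamma$ implies $y\in\IC_\beta$ and $\beta y\in\IC_\alpha$. This is clear for non-real $y$. For real $y$ with $j(\gamma,y)>0$, we have
\[
|c|\,j(\beta,y)=j(\gamma,y)+(cn-d)>0\,,\qquad j(\alpha,\beta y)=\frac{j(\gamma,y)}{j(\beta,y)}>0\,.\qedhere
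\]
\end{proof}

\section{Modular resurgence from the functional equation}\label{sec:proof}

In this section, we express first the $q$-series and then its Borel--Laplace sums through the same integral. Let
\begin{equation}
D_\pm(s)=\sum_{m>0}\frac{A_{\pm m}}{m^s}=\frac{L_0(s)\pm L_1(s)}{2}\,.
\end{equation}
Take an integer $K\ge1$ so large that both series converge absolutely at $\sigma=K+\frac12$, and write $\int_{(\sigma)}$ for the upward integral along $\Re(s)=\sigma$. For $w(s)=\cos\pi s$ or $w(s)=\re^{\mp\ri\pi s}$, define
\begin{equation}\label{eq:I}
I[w](y)=\frac1{2\pi}\int_{(\sigma)}\Gamma(s)\Big(\frac{y}{2\pi\ri}\Big)^{s}\,\frac{w(s)D_+(s)+D_-(s)}{\sin\pi s}\,ds\,,
\end{equation}
where $\arg(y/\ri)=\arg y-\pi/2$. The last factor of the integrand is bounded on the line. By Stirling's formula, the integral therefore converges absolutely for $0<\arg y<\pi$, and it is $O(|y|^\sigma)$ on closed subsectors. In the same range, the Mellin integral of $\re^{-z}$ gives
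\begin{equation}\label{eq:mellin}
f(y)=\frac1{2\pi\ri}\int_{(\sigma)}\Gamma(s)\Big(\frac{2\pi y}{\ri}\Big)^{-s}D_+(s)\,ds\,.
\end{equation}

\subsection{The $q$-series}

\begin{prop}\label{prop:qseries}
Let $\{A_m\}$ be admissible. Then, for $y\in\IH$,
\begin{equation}\label{eq:qseries}
y\,f(y)=\sum_{n=1}^Kc_ny^n+I[\cos\pi s](y)\,,\qquad
c_n=\frac{\Gamma(n)}{\pi\ri}\,\frac{D_+(n)+(-1)^nD_-(n)}{(2\pi\ri)^n}\,.
\end{equation}
\end{prop}

\begin{proof}
By the duplication and reflection formulas, Eq.~\eqref{eq:FE} reads
\[
L_\epsilon(1-s)=2(2\pi)^{-2s}\,\Gamma(s)^2\big(\cos\pi s+(-1)^\epsilon\big)L_\epsilon(s)\,.
\]
Half the sum and half the difference of these two equations give
\begin{equation}\label{eq:FE2}
D_\pm(1-s)=2(2\pi)^{-2s}\,\Gamma(s)^2\big(\cos(\pi s)\,D_\pm(s)+D_\mp(s)\big)\,.
\end{equation}
Like $\Lambda_\epsilon$ and $1/\Gamma$, the functions $D_\pm$ are entire of finite order. They are bounded on $\Re(s)=\sigma$, and polynomially bounded on $\Re(s)=1-\sigma$ by Eq.~\eqref{eq:FE2} and Stirling's formula. By the Phragm\'en--Lindel\"of principle, they are polynomially bounded between these lines.

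We may thus move the contour in Eq.~\eqref{eq:mellin} to $\Re(s)=1-\sigma$. We cross the poles $s=1-n$ for $1\le n\le K$, with residues $(2\pi\ri y)^{n-1}D_+(1-n)/\Gamma(n)$. By Eq.~\eqref{eq:FE2}, these equal $c_ny^{n-1}$. After the substitution $s\mapsto1-s$, the remaining integral contributes
\[
\frac{1}{4\pi^2}\int_{(\sigma)}\Gamma(1-s)\Big(\frac{2\pi y}{\ri}\Big)^{s}D_+(1-s)\,ds
\]
to $yf(y)$. By Eq.~\eqref{eq:FE2} and $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$, this is $I[\cos\pi s](y)$.
\end{proof}

Since $K$ can be taken arbitrarily large, $yf(y)$ has the asymptotic expansion $y\tf=\sum_{n\ge1}c_ny^n$ as $y\to0$ in closed subsectors of $\IH$. For $n>K$, we can insert the Dirichlet series into $c_n$. With $\rho_m=2\pi\ri m$, this gives
\begin{equation}\label{eq:tail}
y\tf=\sum_{n=1}^Kc_ny^n+\phi\,,\qquad
\phi=\frac1{\pi\ri}\sum_{n>K}\Gamma(n)\,y^n\sum_{m\ne0}\frac{A_m}{\rho_m^{\,n}}\,.
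\end{equation}

\subsection{The Borel--Laplace sums}

The next statement uses only the absolute convergence of $D_\pm(\sigma)$.

\begin{prop}\label{prop:borel}
The Borel transform of the series $\phi$ in Eq.~\eqref{eq:tail} is meromorphic on $\IC$. Its only singularities are simple poles at the points $\rho_m$, with Stokes constants $2A_m$. The sums $s_+[\phi]$ and $s_-[\phi]$ are holomorphic on $\IC\setminus\IR_{\ge0}$ and $\IC\setminus\IR_{\le0}$, respectively, and
\begin{equation}\label{eq:lateral}
s_\pm[\phi](y)=I[\re^{\mp\ri\pi s}](y)=I[\cos\pi s](y)\pm f(-1/y)\,,\qquad y\in\IH\,.
\end{equation}
\end{prop}

\begin{proof}
For $|\zeta|<2\pi\kappa$, we sum the geometric series in $n$ and find
\begin{equation}\label{eq:borel}
\zeta\,\CB[\phi](\zeta)=\frac1{\pi\ri}\sum_{m\ne0}A_m\frac{(-x_m)^{K+1}}{1+x_m}\,,\qquad x_m=-\frac{\zeta}{\rho_m}\,.
\end{equation}
The right-hand side converges locally uniformly away from the points $\rho_m$, and gives $\CB[\phi]$ the residue $-2A_m/(2\pi\ri)$ at $\rho_m$. This proves the claims about the singularities.

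Next, we use the Mellin integral of the geometric series,
\begin{equation}\label{eq:MB}
\frac{(-x)^{K+1}}{1+x}=\frac{\ri}{2}\int_{(\sigma)}\frac{x^s}{\sin\pi s}\,ds\,,\qquad|\arg x|<\pi\,.
\end{equation}
To see this, note that the integrand is at most $2|x|^\sigma\re^{-(\pi-|\arg x|)|\Im s|}$ in modulus. Hence both sides are holomorphic in $x$, and for $|x|<1$ they agree on pushing the contour to the right.

Let $\arg\zeta=\theta$ lie in the range that defines $s_\pm$. The principal argument of $x_m$ is $\theta-\pi/2$ for $m<0$, and $\theta-\pi/2\mp\pi$ for $m>0$. Thus, Eqs.~\eqref{eq:borel} and~\eqref{eq:MB} give
\[
\zeta\,\CB[\phi](\zeta)=\frac1{2\pi}\int_{(\sigma)}\Big(\frac{\zeta}{2\pi\ri}\Big)^s\,\frac{\re^{\mp\ri\pi s}D_+(s)+D_-(s)}{\sin\pi s}\,ds\,.
\]
By the bound above, the sum over $m$ and the integral over $s$ converge absolutely together, with total size $O(|\zeta|^\sigma)$ on the ray. We can therefore take the Laplace transform under the integral sign. Since
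\[
\int_0^{\re^{\ri\theta}\infty}\re^{-\zeta/y}\Big(\frac{\zeta}{2\pi\ri}\Big)^s\,\frac{d\zeta}{\zeta}=\Gamma(s)\Big(\frac{y}{2\pi\ri}\Big)^s\,,\qquad|\arg y-\theta|<\frac\pi2\,,
\]
we obtain $s_\theta[\phi]=I[\re^{\mp\ri\pi s}]$ on this half-plane. The result depends on $\theta$ only through the sign. As $\theta$ varies, the sums therefore glue to a holomorphic function $s_+[\phi]$ on $0<\arg y<2\pi$ and a holomorphic function $s_-[\phi]$ on $-\pi<\arg y<\pi$.

Finally, let $y\in\IH$ and write $\re^{\mp\ri\pi s}=\cos\pi s\mp\ri\sin\pi s$. The sine cancels the denominator in Eq.~\eqref{eq:I}, so
\[
I[\re^{\mp\ri\pi s}](y)-I[\cos\pi s](y)=\pm\frac1{2\pi\ri}\int_{(\sigma)}\Gamma(s)\Big(\frac{y}{2\pi\ri}\Big)^sD_+(s)\,ds\,.
\]
By Eq.~\eqref{eq:mellin} at the point $-1/y$, this is $\pm f(-1/y)$.
\end{proof}

\subsection{Quantum modularity and median resummation}

Let $\{A_m\}$ be admissible. Adding the polynomial $\sum_{n\le K}c_ny^n$ to Eq.~\eqref{eq:lateral} and using Eqs.~\eqref{eq:qseries} and~\eqref{eq:tail} proves Eq.~\eqref{eq:key}.

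To pass to the lower half-plane, we use the reflected sequence $A^*_m=A_{-m}$. It is admissible, because reflection fixes $L_0$ and negates $L_1$. Its generating function $f^*$ satisfies
\begin{equation}\label{eq:reflect}
f(y)=-f^*(-y)\,,\qquad y\in\IH_-\,.
\end{equation}

\begin{cor}\label{cor:MRS}
The function $f$ has the asymptotic expansion $\tf$ in both $\IH$ and $\IH_-$. The series $y\tf$ is modular resurgent, with simple poles at $2\pi\ri m$ and Stokes constants $2A_m$.\footnote{The series written $\tf_-$ in~\cite[Proposition~4.1]{FR} is our $\tf(-y)$. This change of variable turns the Stokes constants into $-2A_{-m}$, as found there.}
\end{cor}

\begin{proof}
Reflection exchanges $D_+$ and $D_-$, so $c_n^*=(-1)^nc_n$ by Eq.~\eqref{eq:qseries}. With Eq.~\eqref{eq:reflect}, this gives the first claim. The second follows from Proposition~\ref{prop:borel}, since $y\tf-\phi$ is a polynomial and the Dirichlet series $2D_\pm$ of the Stokes constants are entire.
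\end{proof}

\begin{theorem}\label{thm:QM}
For every $\kappa$, the cocycles $h_S[f]$ and $h_{-S}[f]$ continue from $\IH$ to $\IC_S$ and $\IC_{-S}$. If $\kappa=1$, the restrictions of $f$ to $\IH$ and to $\IH_-$ are holomorphic quantum modular forms of weight $1$ for $\SL$.
\end{theorem}

\begin{proof}
Dividing Eq.~\eqref{eq:key} by $-y$ gives
\[
h_S[f]=-s_-[\tf]\,,\qquad h_{-S}[f]=-s_+[\tf]\,.
\]
These functions are holomorphic on $\IC_S$ and $\IC_{-S}$ by Proposition~\ref{prop:borel}. If $\kappa=1$, then $f$ is $1$-periodic and Lemma~\ref{lem:euclid} applies on $\IH$. On $\IH_-$, Eq.~\eqref{eq:reflect} gives $h_\gamma[f](y)=-h_{\gamma^*}[f^*](-y)$ with $\gamma^*=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$. Since $\IC_{\gamma^*}=-\IC_\gamma$, the claim follows from the one for $f^*$ on $\IH$.
\end{proof}

\begin{theorem}\label{thm:median}
For all $y\in\IH$, we have $\Smed[\tf](y)=f(y)$.
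\end{theorem}

\begin{proof}
Average Eq.~\eqref{eq:key} over the two signs and divide by $y$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section, we exhibit non-zero admissible sequences, explain why there are none for $\kappa=1$, and comment on holomorphic cusp forms.

\subsection{From Dirichlet characters}

Let $\chi$ be a real, even, primitive character modulo $N>1$, such as the Legendre symbol modulo $5$. Let $d(n)$ be the number of divisors of $n$. Take $\kappa=1/N$ and $A_{\pm n/N}=\chi(n)d(n)$ for $n\ge1$. Then $L_1=0$ and
\[
\Lambda_0(s)=\tfrac12\Big[(N/\pi)^{s/2}\,\Gamma(s/2)\,L(s,\chi)\Big]^2\,,
\]
so the sequence is admissible by the functional equation of $L(s,\chi)$. Hence Eq.~\eqref{eq:key} and Theorem~\ref{thm:median} apply to
\[
f(y)=\sum_{n\ge1}\chi(n)\,d(n)\,\re^{2\pi\ri ny/N}\,,
\]
which belongs to the family studied in~\cite{BD}. Here $\sum|A_m/m|$ diverges, so the first terms of the expansion do have to be split off as in Eq.~\eqref{eq:tail}.

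\subsection{From Maass cusp forms}\label{sec:maass}

The following fact is classical, and the sup-norm argument that we give is a standard one.

\begin{prop}\label{prop:zero}
If $\kappa=1$, every admissible sequence is zero.
\end{prop}

\begin{proof}
Maass's converse theorem (\cite{Maass}, see also~\cite[Chapter~I, Theorem~1]{LZ}) states that, for an admissible sequence with $\kappa=1$, the function
\[
u(x+\ri t)=\sqrt t\,\sum_{m\ne0}A_mK_0(2\pi|m|t)\,\re^{2\pi\ri mx}
\]
is $\SL$-invariant on $\IH$. So $M=\sup|u|$ equals the supremum over $t\ge\sqrt3/2$, which is finite. The Fourier coefficients at height $t/2$ satisfy $|A_m|\sqrt{t/2}\,K_0(\pi|m|t)\le M$. From $K_0(r)=\int_0^\infty\re^{-r\cosh v}dv$, we get $K_0(2r)\le\re^{-r}K_0(r)$. For $t\ge\sqrt3/2$, it follows that
\[
|u(x+\ri t)|\le\sqrt2\,M\sum_{m\ne0}\re^{-\pi|m|t}\le\frac{2\sqrt2\,M}{\re^{\pi\sqrt3/2}-1}\le\frac M4\,.
\]
Hence $M=0$, and all $A_m$ vanish.
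\end{proof}

\begin{rmk}
The proofs in Section~\ref{sec:proof} are linear in the coefficients, so they also apply to vectors, which is how Maass forms on subgroups of finite index are usually encoded. Let the $A_m$ lie in a finite-dimensional representation $\varrho$ of $\mathsf{PSL}_2(\IZ)$ with $\varrho(T)A_m=\re^{2\pi\ri m}A_m$, and insert $\varrho(S)$ on the right-hand side of Eq.~\eqref{eq:FE}. Then $f(-1/y)$ is replaced by $\varrho(S)f(-1/y)$ in Eq.~\eqref{eq:key}, and Lemma~\ref{lem:euclid} applies with $F|\gamma$ multiplied by $\varrho(\gamma)^{-1}$.
\end{rmk}

\subsection{From holomorphic cusp forms}

A separate statement,~\cite[Theorem~4.4]{FR}, starts from a cusp form $g=\sum_{m>0}A_m\re^{2\pi\ri my}$ for $\SL$ and considers
\[
F(y)=\tfrac12\,g(-1/y)+\sum_{m>0}A_m\,\mathbf e_1(-m/y)\,.
\]
Here $\mathbf e_1(-m/y)$ is the Laplace transform of $1/\big(2\pi\ri(\zeta-\rho_m)\big)$ in the directions that define $s_+$. This statement is not part of the theorem above, and it needs two corrections.

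First, $\mathbf e_1(-m/y)\sim y/(4\pi^2m)$ as $m\to\infty$, so the sum diverges already for the discriminant $g=\Delta$. Let us remove the first $K$ terms of the asymptotic expansion from each $\mathbf e_1$. The sum then becomes $-\frac12s_+[\phi]$, where $\phi$ is as in Eq.~\eqref{eq:tail} with $A_m=0$ for $m<0$. Proposition~\ref{prop:borel} shows that $-\phi/2$ has Stokes constants $-A_m$ and that $s_+[\phi]-s_-[\phi]=2g(-1/y)$. Hence $F=\Smed[-\phi/2]$, which gives the resurgence and summability claims for the corrected function.

Second, the quantum modularity claim fails. For $g=\Delta$ and any choice of weight, the cocycle of $T$ is
\[
F(y+1)-F(y)=\tfrac12\big((y+1)^{12}-y^{12}\big)\Delta(y)-\tfrac12\big(s_+[\phi](y+1)-s_+[\phi](y)\big)\,.
\]
The last term is holomorphic near $(-\infty,-1)$. However, $\Delta$ cannot be continued across any real interval, since it vanishes to infinite order at every rational point. So this cocycle does not continue to $\IC_T=\IC$.

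\section{Conclusions}\label{sec:conclusions}

We have derived the resurgent structure, the quantum modularity, and the median summability of $f$ from the integral in Eq.~\eqref{eq:I}. The functional equation supplies the factor $\cos\pi s$, and the two sides of the Stokes ray supply $\re^{\mp\ri\pi s}$. Their average accounts for the median resummation, and their difference for the dual $q$-series. The proof also identifies the cocycles of $S$ and $-S$ with Borel--Laplace sums, as anticipated in~\cite[Section~4.2]{FR}, with no restriction on parity.

The general conjectures of~\cite{FR} do not prescribe a gamma factor, and we do not settle them. It would be useful to determine which functional equations produce equal weights for the two lateral sums, since this is the property on which Theorem~\ref{thm:median} rests.

\begin{thebibliography}{99}

\bibitem{FR} V.~Fantini and C.~Rella, \emph{Modular resurgent structures}, arXiv:2404.11550.

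\bibitem{Zagier} D.~Zagier, \emph{Quantum modular forms}, in Quanta of Maths, Clay Math. Proc. \textbf{11} (2010) 659--675.

\bibitem{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001) 191--258, arXiv:math/0101270.

\bibitem{BC} S.~Bettin and B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013) 215--242.

\bibitem{DK} D.~Dorigoni and A.~Kleinschmidt, \emph{Resurgent expansion of Lambert series and iterated Eisenstein integrals}, arXiv:2001.11035.

\bibitem{BD} D.~Broadhurst and D.~Dorigoni, \emph{Resurgent Lambert series with characters}, arXiv:2507.21352.

\bibitem{HLSS} L.~Han, Y.~Li, D.~Sauzin and S.~Sun, \emph{Resurgence and partial theta series}, arXiv:2112.15223.

\bibitem{MR} E.~McSpirit and L.~Rolen, \emph{Quantum modular forms and resurgence}, arXiv:2505.00799.

\bibitem{CCFR} M.~C.~N.~Cheng, I.~Coman, V.~Fantini and C.~Rella, \emph{Modular resurgent structures for vectors}, arXiv:2608.08902.

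\bibitem{MS} C.~Mitschi and D.~Sauzin, \emph{Divergent Series, Summability and Resurgence I}, Lecture Notes in Math. \textbf{2153}, Springer (2016).

\bibitem{Maass} H.~Maass, \emph{\"Uber eine neue Art von nichtanalytischen automorphen Funktionen und die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{121} (1949) 141--183.

\end{thebibliography}

\end{document}
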